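\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\mZ{\mathbb{Z}}

\title[Grid size of straight-line drawings]{Grid size of straight-line drawings: the $2n/3$ conjecture is false, and almost all triangulations fit in subquadratic area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two results on the size of the grid needed for a crossing-free straight-line drawing. First, we disprove the conjecture that every plane graph with $n$ vertices fits on the $\lceil 2n/3\rceil\times\lceil 2n/3\rceil$ grid: some plane triangulations require a side of length $3\lfloor (n-1)/4\rfloor$. Hence a grid that accommodates all plane graphs with $n$ vertices has area at least $n^2/2-O(n)$, where the classical bound is $4n^2/9-O(n)$. Second, quadratic area is exceptional: a uniformly random planar triangulation can be drawn, with probability tending to $1$, on an $o(n)\times o(n)$ grid. This follows from a deterministic result, valid in the plane and on the flat torus. If a triangulation contains a subdivided grid-like graph of order $K$, each face of which holds at most $m$ vertices, then it can be drawn on a grid of side $O(Km)$.
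\end{abstract}

\maketitle

\section{Introduction}

Every plane graph with $n$ vertices has a crossing-free straight-line drawing on a grid of side $O(n)$. De Fraysseix, Pach and Pollack~\cite{FPP90} proved this with canonical orderings, and Schnyder~\cite{Sch90} reached the $(n-2)\times(n-2)$ grid with what are now called Schnyder woods. Both methods have been carried over to $3$-connected graphs~\cite{Kan96,Fel01} and to the torus~\cite{CDF,GL14}.

The right size of the grid is still unknown, even in the plane. The smallest known grid that works for all plane graphs is Brandenburg's $4n/3\times 2n/3$ grid~\cite{Bra08}. In the other direction, nested triangles force both sides to be at least $2n/3-O(1)$~\cite{DLT84,FPP90}, and Chrobak and Nakano~\cite{CN98} showed that one of the two sides can always be made that small. To our knowledge this lower bound has since been improved only in lower order terms~\cite{FP08}. It has been conjectured to be the truth: every plane graph should fit on the $\lceil 2n/3\rceil\times\lceil 2n/3\rceil$ grid (see~\cite{MNN01,NR04}).

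The size of the grid has also been studied for random inputs. The algorithm of Bonichon, Felsner and Mosbah~\cite{BFM07} uses a side close to $7n/8$ on a random triangulation, and that of Fusy~\cite{Fus09} uses a side close to $11n/27$ on a random irreducible triangulation. These gains are constant factors, and they leave open whether a typical triangulation needs quadratic area.

This article shows that the worst case is larger than conjectured and that the typical case is of smaller order. In Section~\ref{sec:lower} we construct plane triangulations that need a side of length $3n/4-O(1)$. The conjecture already fails for $n=21$. The rest of the article is devoted to upper bounds. We first draw any triangulated disc close to a prescribed triangle (Section~\ref{sec:disc}). We then cut a triangulation that contains a grid-like subgraph, called a \emph{frame}, into discs separated by ribbons of faces, and we draw the discs independently of one another (Section~\ref{sec:frame}). A frame of order $K$ that spreads the vertices evenly gives a grid of side $O(n/K)$, in the plane and on the flat torus. Finally, the convergence of random triangulations to the Brownian sphere~\cite{AA17} provides such frames for every $K$ (Section~\ref{sec:random}). Hence almost all triangulations can be drawn on an $o(n)\times o(n)$ grid.

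Two ingredients of the upper bound are adapted from the toroidal algorithm of Castelli Aleardi, Devillers and Fusy~\cite{CDF}. One is to draw the components under boundary chords separately. The other is to reinsert a ribbon of faces (a \emph{tambourine}~\cite{BGL05}) between two boundaries of controlled slope. We also use Schnyder drawings with weighted faces, as in~\cite{Dha10}.

We do not determine the worst-case constant. For square grids it now lies between $3/4$ and $1$.

\section{Preliminaries}

\subsection{Graphs, discs and grids.}
All graphs are simple. A \emph{plane graph} is a planar graph with a given embedding and outer face, which its drawings must respect. For a \emph{planar graph} these are free. A \emph{triangulation} is a graph embedded in the sphere or the torus whose faces are all triangles. A \emph{triangulated disc} is a plane graph bounded by a cycle, whose inner faces (simply called its faces) are triangles. We identify it with the closed region it covers. A \emph{chord} is an inner edge with both ends on the boundary. Recall that two vertices disconnect a triangulated disc only if they are the ends of a chord.

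The $W\times H$ grid is $\{0,\dots,W\}\times\{0,\dots,H\}$. A \emph{drawing on a grid} is a crossing-free straight-line drawing with its vertices on the grid. On the flat torus the grid is $(\mZ/N\mZ)^2$.

\subsection{Widths and rounding.}
The \emph{width} of a triangle is its smallest height. It is also the width of the narrowest strip containing the triangle, and it is at most the length of each side. We use two elementary facts.

\begin{itemize}
\item[(W1)] An affine map that sends a triangle of diameter $d$ onto a triangle of width $h$ multiplies all widths by at least $h/d$. Indeed its linear part $A$ satisfies $h\leq d\,|A^{\mathsf T}u|$ for every unit vector $u$.
\item[(W2)] A triangle with two sides of lengths $a\leq b$ forming an angle $\theta$ has width at least $ab\sin\theta/(a+b)\geq \frac a2\sin\theta$.
\end{itemize}

Given positions for the vertices, a face is \emph{positive} if its vertices, taken counterclockwise, form a nondegenerate counterclockwise triangle. If the outer triangle of a plane triangulation is placed counterclockwise and all inner faces are positive, then the drawing is crossing-free (see e.g.~\cite{DLPT98}). The reason is that the associated piecewise affine map is a branched covering of degree one. The same holds on the torus when that map has degree one.

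If a positive face has width larger than $2$, its vertices cannot become collinear while each moves by at most $1$. So a drawing whose faces are positive and of width larger than $2$ can be rounded to the integer grid.

\section{A lower bound for plane triangulations}\label{sec:lower}

\subsection{Definitions and statement of the result}
To \emph{push} an outer vertex $x$ of a plane triangulation is to add, in the outer face, a vertex adjacent to the three outer vertices, in such a way that $x$ becomes an inner vertex.

Start from $K_4$, with outer triangle $a_1b_1c_1$ and inner vertex $o$. For $j=1,\dots,k-1$, push $a_j$, $b_j$ and $c_j$ in turn, and call the new vertices $a_{j+1}$, $b_{j+1}$ and $c_{j+1}$. The result $N_k$ consists of $k$ nested triangles around $o$. Now push $a_k,a_{k+1},\dots,a_{2k-1}$ in turn, where $a_{j+1}$ is the vertex created by pushing $a_j$. This gives a plane triangulation $L_k$ with $4k+1$ vertices and outer face $a_{2k}b_kc_k$.

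\begin{theorem}\label{thm:lower}
If $L_k$ has a drawing on the $W\times H$ grid, then $\max(W,H)\geq 3k$. Consequently, if every plane graph with $n\geq5$ vertices has a drawing on the $W\times H$ grid, then
\[
\max(W,H)\geq 3\Big\lfloor\frac{n-1}4\Big\rfloor
\qquad\text{and}\qquad
WH\geq 6\Big\lfloor\frac{n-1}3\Big\rfloor\Big\lfloor\frac{n-1}4\Big\rfloor=\frac{n^2}2-O(n).
\]
\end{theorem}

In particular $L_5$, which has $21$ vertices, does not fit on the $14\times14$ grid. The $2n/3$ conjecture also fails for every $n\geq45$.

\subsection{Proof of the bound}
Translate the drawing so that $o$ is the origin. Let $\ell$ be a nonzero linear form with integer coefficients. The triangle $a_1b_1c_1$ contains $o$ in its interior, and each triangle $a_jb_jc_j$ with $2\leq j\leq k$ contains the previous one in its interior. So the maximum of $\ell$ increases by at least $1$ from each triangle to the next. Writing $a,b,c$ for $a_k,b_k,c_k$, we obtain
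\begin{equation}\label{eq:nested}
\max\big(\ell(a),\ell(b),\ell(c)\big)\geq k.
\end{equation}
There are two cases.

\medskip

(1) For one of the four forms $\ell=\pm x,\pm y$, the maximum in~\eqref{eq:nested} is attained at $a$. By symmetry take $\ell=x$. For $k\leq j<2k$, the vertex $a_j$ is interior to the triangle $a_{j+1}bc$. Hence $x(a_j)\geq\max(x(b),x(c))$ implies $x(a_{j+1})>x(a_j)$. By induction, $x(a_{2k})\geq x(a)+k\geq 2k$. By~\eqref{eq:nested} for $\ell=-x$, some vertex has abscissa at most $-k$. Thus $W\geq3k$.

\medskip

(2) All four maxima are attained at $b$ or $c$. Then one of $b,c$ has $x\geq k$ and the other has $x\leq-k$, and likewise for $y$. After reflections in the axes, we may assume
\[
x(b)\geq k,\quad y(b)\geq k,\quad x(c)\leq -k,\quad y(c)\leq-k .
\]
After exchanging the axes if needed, we may also assume $x(a)\leq y(a)$. Then~\eqref{eq:nested} for $\ell=x-y$ shows that $x-y\geq k$ at $b$ or at $c$. If this holds at $b$, then $x(b)\geq2k$ and $W\geq x(b)-x(c)\geq3k$. If it holds at $c$, then $y(c)\leq-2k$ and $H\geq y(b)-y(c)\geq 3k$.

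\medskip

This proves the first claim. By~\eqref{eq:nested}, the graph $N_k$, which has $3k+1$ vertices, forces $\min(W,H)\geq2k$. Both bounds survive the addition of vertices in inner faces, and the second claim follows.\qed

\begin{remark}
The positions $a_j=(j,0)$, $b_j=(0,j)$, $c_j=(-j,-j)$ draw $L_k$ on a $3k\times 2k$ grid, so the bound $3k$ is exact. This drawing has area only about $3n^2/8$. The bound $n^2/2$ concerns one grid serving all plane graphs. We leave open whether each plane graph has a drawing of area $4n^2/9+O(n)$ on a grid whose shape depends on the graph.
\end{remark}

\section{Drawing a disc close to a triangle}\label{sec:disc}

\subsection{Definitions and statement of the result}
Let $D$ be a triangulated disc with three distinct boundary vertices $a_1,a_2,a_3$, in counterclockwise order, called its \emph{corners}. They divide the boundary into three \emph{sides}. Let $\Delta$ be a triangle in the plane, with its vertices numbered counterclockwise. Each side of $D$ then corresponds to a side of $\Delta$. We direct both boundaries counterclockwise.

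\begin{proposition}\label{prop:disc}
Suppose that $D$ has $M$ vertices and that $\Delta$ has width $h$. The vertices of $D$ can be placed within distance $\operatorname{diam}\Delta$ of $\Delta$ so that:
\begin{itemize}
\item every face is positive and has width at least $c_0h/M$, where $c_0>0$ is an absolute constant;
\item the direction of every boundary edge is within $5^\circ$ of the direction of the corresponding side of $\Delta$.
\end{itemize}
\end{proposition}

A chord is \emph{lateral} if its two ends lie on a common side. We begin with discs that have no lateral chord.

\subsection{Discs with no lateral chord}
Adding to such a disc a vertex adjacent to the three corners gives a $3$-connected graph. So the disc has a Schnyder wood rooted at the corners. We need the following standard consequences~\cite{Fel01,BFM07}, \cite[Chapter~2]{Fel04}. Each vertex $v$ has three closed regions $R_1(v),R_2(v),R_3(v)$, which partition the faces and satisfy:
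\begin{itemize}
\item $R_i(a_i)$ contains all faces, and $R_i(v)$ contains none if $v$ is on the side opposite to $a_i$;
\item if $u\in R_i(v)$, then $R_i(u)\subseteq R_i(v)$;
\item the vertices of each face $f$ can be named $v_1,v_2,v_3$, counterclockwise, so that $f\subseteq R_i(v_i)$ for each $i$.
\end{itemize}

Give the faces positive weights $w(f)$ of sum $1$, and let $x_i(v)$ be the weight of $R_i(v)$. Place $v$ at the point of $\Delta$ with barycentric coordinates $(x_1(v),x_2(v),x_3(v))$. We call this the \emph{weighted drawing} of $D$ in $\Delta$. It puts each side of $D$ on the corresponding side of $\Delta$. For $j\neq i$, the region $R_i(v_j)$ is contained in $R_i(v_i)$ and does not contain $f$. Hence
\begin{equation}\label{eq:gap}
x_i(v_i)\geq x_i(v_j)+w(f)\qquad(j\neq i).
\end{equation}

\begin{lem}\label{lem:weighted}
In the weighted drawing, each face $f$ is positive and has width at least $w(f)h/3$.
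\end{lem}

\begin{proof}
By (W1) it is enough to obtain width $w(f)/3$ when $\Delta$ is equilateral of side $1$. The inequalities $x_i\leq x_i(v_i)$, for $i=1,2,3$, define an inverted equilateral triangle of side $s=\sum_ix_i(v_i)-1$. The vertex $v_i$ lies on its $i$th side, at distance at least $w(f)$ from both ends by~\eqref{eq:gap}. So $f$ is positive. It covers a fraction
\[
t_1t_2t_3+(1-t_1)(1-t_2)(1-t_3)
\]
of the area of the inverted triangle, where $t_i\in[\tau,1-\tau]$ is the relative position of $v_i$ on its side and $\tau=w(f)/s\leq1/2$. This expression is affine in each $t_i$. Checking the extreme values shows that it is at least $\tau(1-\tau)\geq\tau/2$. Thus $f$ has area at least $\sqrt3\,w(f)s/8$ and diameter at most $s$. Its width is at least $\sqrt3\,w(f)/4$.
\end{proof}

\subsection{Allowing for lateral chords}
We now prove Proposition~\ref{prop:disc}. A lateral chord, together with the part of the side between its ends, bounds a triangulated disc. Call the maximal such discs \emph{pockets}, and call the chord the \emph{base} of the pocket. Removing the pockets, except for their bases, leaves a triangulated disc $D'$ with the same corners and no lateral chord.

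Give each face of $D'$ the weight $1$, increased by the number of vertices of each pocket based on one of its edges. There are at most $2M$ faces, and the pockets have at most $3M$ vertices in total. So the weights sum to at most $5M$. Normalize them and take the weighted drawing of $D'$ in $\Delta$. By Lemma~\ref{lem:weighted}, its faces have width at least $h/(15M)$. Moreover the base of a pocket with $M'$ vertices has length at least $hM'/(15M)$.

Consider such a pocket, with base directed from $p$ to $q$. Add a vertex $r$ adjacent to all its boundary vertices, so as to obtain a triangulation with outer triangle $prq$ and fewer than $2M'$ inner faces. Place $r$ outside $\Delta$, so that $prq$ has angles of $5^\circ$ at $p$ and $q$. This triangle has width at least $|q-p|/23$. Take the weighted drawing in it, with equal weights. By Lemma~\ref{lem:weighted} the faces are positive, and their width is at least
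\[
\frac{|q-p|}{23\cdot 6M'}\geq\frac{h}{2070\,M}.
\]

It remains to check the directions. A boundary edge $uu'$ of $D$ in the pocket lies on the counterclockwise face $uru'$. By~\eqref{eq:gap}, the barycentric coordinate attached to $p$ decreases from $u$ to $u'$, and the one attached to $q$ increases. So $u'-u$ is a positive combination of $r-p$ and $q-r$. Its direction is therefore within $5^\circ$ of that of $q-p$. Deleting the added vertices completes the proof.\qed

\section{Drawings of graphs with a frame}\label{sec:frame}

\subsection{Definitions and statement of the result}
Fix $K\geq3$. We use two model triangulations.
\begin{itemize}
\item The \emph{toroidal model} is the quotient of the unit triangular lattice $\Lambda$ by $K\Lambda$.
\item The \emph{planar model} is an equilateral triangle of side $K$ cut into $K^2$ unit triangles, together with three pairwise adjacent vertices $h_1,h_2,h_3$ called \emph{poles}. The pole $h_i$ is adjacent to the $K+1$ vertices on the $i$th side.
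\end{itemize}
The vertices other than poles are called \emph{lattice vertices}.

For a model $T$, let $F(T)$ be the dual of the barycentric subdivision of $T$. It is a cubic graph, with one face for each vertex, each edge and each face of $T$. A \emph{frame of order $K$} in an embedded graph $G$ is a subgraph that is, as an embedded graph, a subdivision of $F(T)$. Its closed faces are called \emph{zones}. The \emph{load} of the frame is the largest number of vertices of $G$ in a zone.

The zones of distinct vertices of $T$ are disjoint, and so are the zones of distinct edges. The zone of an edge $vw$ is bounded by four paths. Two of them lie on the zones of $v$ and $w$. The other two are disjoint and join these zones; we call them \emph{connectors}.

\begin{theorem}\label{thm:frame}
There is an absolute constant $C$ with the following properties.
\begin{itemize}
\item[(i)] If some embedding of a planar graph has a frame of order $K$ and load $m$, then the graph has a drawing on a square grid of side at most $CKm$.
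\item[(ii)] If a toroidal triangulation has a frame of order $K$ and load $m$, then it has a periodic drawing on a grid $(\mZ/N\mZ)^2$ with $N\leq CKm$.
\end{itemize}
\end{theorem}

There are $\Theta(K^2)$ zones. So an even distribution of the $n$ vertices gives side $O(n/K)$, and bounded load gives linear area. No assumption is made on the degrees or on the structure inside the zones.

In the planar case we can add edges without changing the load. We therefore assume from now on that $G$ is a triangulation.

\subsection{Discs and ribbons}

\begin{proposition}\label{prop:ribbons}
The triangulation $G$ contains pairwise disjoint triangulated discs $D_v$, one for each vertex $v$ of $T$, and triangulated discs $J_t$, one for each face $t$ of $T$, such that no two of these discs share a face and the following hold.
\begin{itemize}
\item[(a)] $D_v$ has at most $6m\deg_T(v)$ vertices, and $J_t$ has at most $4m$ vertices.
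\item[(b)] The boundary of $D_v$ is a concatenation of paths $P_{vw}$, one for each neighbour $w$ of $v$, in the cyclic order of $T$. Each has at least one edge.
\item[(c)] For $t=uvw$, the boundary of $J_t$ is a triangle with one vertex in each of $D_u,D_v,D_w$. Its vertex in $D_v$ is the common end of $P_{vu}$ and $P_{vw}$.
\item[(d)] Every face of $G$ outside these discs is formed by an edge of some $P_{vw}$ and a vertex of $D_w$.
\end{itemize}
\end{proposition}

We call the $J_t$ \emph{junctions}, and the faces in (d) \emph{ribbon faces}.

\begin{proof}
Initially $D_v$ is the zone of $v$. We enlarge these discs while keeping them disjoint. A vertex is \emph{free} if it lies in none of them. An \emph{ear} of $D_v$ is a path with two distinct ends in $D_v$, with no edge in $D_v$, and with only free inner vertices. An ear may be a single edge.

\medskip

\emph{Step 1: making the discs adjacent.} Let $R$ be the zone of an edge $vw$. An ear of $D_v$ contained in $R$ cuts off a disc of $R$, bounded by the ear and by a boundary path of $D_v$. This disc avoids $D_w$, and we add it to $D_v$. We do the same for $D_w$, and continue until neither disc has an ear in $R$.

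Each connector of $R$ now contains a subpath from a vertex $x\in D_v$ to a vertex $y\in D_w$ whose inner vertices are free. We claim that $xy$ is an edge of $R$. This is clear if there is no inner vertex. Otherwise, let $X$ be the component of the free vertices of $R$ that contains the inner vertices. As there is no ear, $x$ and $y$ are the only neighbours of $X$ in $R$. Since $D_v$ has at least two vertices in $R$, the pair $\{x,y\}$ disconnects $R$. Hence $xy$ is a chord of $R$.

The two connectors are disjoint, so $R$ contains two disjoint edges between $D_v$ and $D_w$. We \emph{mark} one of them. We do this for every edge of $T$.

\medskip

\emph{Step 2: locating the remaining parts.} Call \emph{regions} the components of the complement of the discs and the marked edges. Contracting each disc to a point turns the marked edges into an embedding of the graph of $T$. By Euler's formula, this embedding is a triangulation. So there are as many regions as faces of $T$. Each region is an open disc, bounded by three marked edges and by three paths lying on three distinct discs $D_v$.

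The discs and the marked edges lie in the zones of vertices and edges. So the interior of the zone of a face of $T$ is contained in one region. No region is contained in the zone of an edge $e$, since that zone meets only two discs. A region that meets the zone of $e$ must therefore leave it, and it then enters the zone of a face incident to $e$.

It follows that every region contains the interior of the zone of at least one face of $T$. By counting, it contains exactly one. The region $U_t$ of a face $t=uvw$ thus borders $D_u,D_v,D_w$, and lies in the zones of $t$ and of its three edges. In particular its closure has at most $4m$ vertices.

\medskip

\emph{Step 3: exhausting the ears.} Any ear of $D_v$ runs through one region, and has both ends on the boundary path of that region on $D_v$. It cuts off a part of the region, which we add to $D_v$. The region shrinks and keeps the form described in Step~2. We continue until no ear is left. The final disc $D_v$ lies in the zone of $v$, the zones of the edges at $v$, and the original regions of the faces at $v$. It therefore has at most $m+5m\deg_T(v)$ vertices.

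Let $X$ be a component of the vertices that are still free. It lies in a region, and it has at most one neighbour on each of the three boundary paths. The union of $X$ with its incident open edges and faces is a connected open subset of the region. Its boundary lies in the graph induced by these at most three neighbours. Hence the neighbours form a triangle, and $X$ is the set of vertices inside it.

Delete all free vertices for a moment. Each region becomes a polygon triangulated by diagonals, and no diagonal has both ends on the same boundary path. When the three paths are contracted, each diagonal becomes parallel to one of the three marked edges. So exactly one triangle of $U_t$ has a vertex on each path. Let $J_t$ be this triangle, together with any deleted vertices inside it.

All other triangles of the regions have an edge on one disc and their third vertex on another. Those between $D_v$ and $D_w$ form a strip, which joins the two junctions at $vw$ and contains the marked edge. Let $P_{vw}$ be the boundary of this strip on $D_v$. It contains the end in $D_v$ of every edge between $D_v$ and $D_w$. By Step~1 it has at least two vertices. This proves (a)--(d).
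\end{proof}

\subsection{The drawing algorithm}
We now prove Theorem~\ref{thm:frame}. All implicit constants below are absolute.

Let $\Delta_0$ be a unit triangle of the lattice. In the planar case, take it pointing the same way as the triangle of side $K$, and centre the latter at the origin. Let $\nu_1,\nu_2,\nu_3$ be the outward unit normals of $\Delta_0$. In the planar case, put the pole $h_i$ at $\lambda K\nu_i$, where $\lambda$ is a large constant. We assign to each directed edge of $T$ a \emph{nominal direction}:
\begin{itemize}
\item its lattice direction, if it joins two lattice vertices;
\item $\nu_i$ from a lattice vertex to $h_i$, and $-\nu_i$ in the opposite sense;
\item the direction of $\nu_j-\nu_i$ from $h_i$ to $h_j$.
\end{itemize}

\medskip
\noindent{\bf The discs.}
For a lattice vertex $v$, let $\Delta_v$ be the translate of $\varepsilon\Delta_0$ centred at $v$, where $\varepsilon$ is a small constant. Assign a neighbour $w$ to the $i$th side of $\Delta_v$ if the nominal direction of $vw$ is within $30^\circ$ of $\nu_i$. Every neighbour is assigned to exactly one side. The $i$th side receives either two lattice vertices or the pole $h_i$.

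For a pole $v=h_i$, let $\Delta_v$ be the isosceles triangle centred at $v$, of height $K$ and apex angle $30^\circ$, whose apex points in the direction $\nu_i$. Its base has outward normal $-\nu_i$, and we assign the lattice neighbours to it. The outward normals of its other sides make angles $\pm75^\circ$ with $\nu_i$. The nominal directions towards the other poles make angles $\pm150^\circ$ with $\nu_i$. We assign each of these poles to the side with the same sign.

In both cases the neighbours assigned to a side form a nonempty interval of the cyclic order. Moreover:
\begin{itemize}
\item[($*$)] the nominal direction of $vw$ is within $75^\circ$ of the outward normal of the side to which $w$ is assigned.
\end{itemize}
By Proposition~\ref{prop:ribbons}(b), grouping the paths $P_{vw}$ according to this assignment divides the boundary of $D_v$ into three sides with distinct corners. Draw $D_v$ by Proposition~\ref{prop:disc}, using the triangle $\Delta_v$.

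For a lattice vertex, $D_v$ has $O(m)$ vertices and $\Delta_v$ has width $\Omega(1)$. For a pole, $D_v$ has $O(Km)$ vertices and $\Delta_v$ has width $\Omega(K)$. So all faces of the discs are positive and have width $\Omega(1/m)$.

The drawing of $D_v$ stays within distance $O(\varepsilon)$ of $v$ if $v$ is a lattice vertex, and within distance $O(K)$ if $v$ is a pole. We can therefore fix $\varepsilon$ and $\lambda$, independently of $K$ and $G$, so that:
\begin{itemize}
\item[($**$)] for every edge $vw$ of $T$ and all vertices $x\in D_v$ and $z\in D_w$, the vector $z-x$ has length at least $1/2$, and its direction is within $5^\circ$ of the nominal direction of $vw$.
\end{itemize}
On the torus, this vector is read in the periodic representation.

\medskip
\noindent{\bf The ribbons.}
Consider a ribbon face, with an edge $xx'$ on $P_{vw}$ and a third vertex $z\in D_w$. By ($*$) and ($**$), the vector $z-x$ is within $80^\circ$ of the outward normal of the relevant side of $\Delta_v$. The edge $xx'$ is within $5^\circ$ of the direction of that side. Hence $z$ lies on the outer side of $xx'$, which means that the face is positive. Its angle at $x$ is between $5^\circ$ and $175^\circ$. The edge $xx'$ also belongs to a face of $D_v$, so it has length $\Omega(1/m)$. By (W2), the ribbon face has width $\Omega(1/m)$.

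\medskip
\noindent{\bf The junctions.}
Let $t$ be a face of $T$ other than $h_1h_2h_3$. At a lattice vertex of $t$, the two nominal directions form an angle of $60^\circ$, $90^\circ$ or $120^\circ$. By ($**$) and (W2), the boundary triangle of $J_t$ is counterclockwise and has width $\Omega(1)$. Fill it with the weighted drawing of $J_t$, with equal weights. By Lemma~\ref{lem:weighted}, the faces of $J_t$ are positive and have width $\Omega(1/m)$.

\medskip
\noindent{\bf Conclusion on the torus.}
All faces are now positive. The drawing has degree one: letting $\varepsilon$ tend to $0$ collapses the discs and ribbons, and leaves one junction on each face of $T$. So the drawing is crossing-free. The linear map that sends a basis of unit vectors of $\Lambda$ to $(N/K,0)$ and $(0,N/K)$ multiplies widths by $\Omega(N/K)$. For a suitable $N=O(Km)$, all widths exceed $2$ and we can round. This proves (ii).

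\medskip
\noindent{\bf Conclusion in the plane.}
We have drawn everything except the interior of the junction $J$ of $h_1h_2h_3$. The boundary of $J$ is the outer triangle, and all inner faces are positive. So the drawing is crossing-free. It has diameter $O(K)$, and its faces have width $\Omega(1/m)$. If $J$ is a single face, we scale by $O(m)$ and round.

Otherwise, close $J$ into a triangulation of the sphere by adding one face $f$, and choose another face as the outer one. Give $f$ the weight $1/2$, and share the rest equally among the other inner faces. In the weighted drawing in a unit equilateral triangle, $f$ has width $\Omega(1)$ and the other faces have width $\Omega(1/m)$. Map the previous drawing affinely onto $f$. By (W1), this gives a drawing of $G$ in the unit triangle whose faces are positive and have width $\Omega(1/(Km))$. Scaling by $O(Km)$ and rounding proves (i).\qed

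\section{Drawings of random triangulations}\label{sec:random}

\subsection{Definitions and statement of the results}
For a planar graph $G$, let $s(G)$ be the smallest side of a square grid on which $G$ has a drawing.

Let $(G_n)$ be a sequence of connected graphs, where $G_n$ has $n$ vertices. Equip the vertex set of $G_n$ with the uniform probability measure and with a rescaling of the graph distance. The sequence converges to a compact metric probability space $(X,d,\mu)$ in the \emph{Gromov--Hausdorff--Prokhorov sense} if all these spaces embed isometrically into one metric space, in such a way that the vertex sets converge to $X$ in Hausdorff distance and the measures converge weakly to $\mu$.

\begin{theorem}\label{thm:limit}
Let $(G_n)$ be connected planar graphs converging in this sense to $(X,d,\mu)$. Suppose that $X$ is homeomorphic to the sphere, and that $\mu$ has full support and no atoms. Then $s(G_n)=o(n)$.
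\end{theorem}

\begin{corollary}\label{cor:random}
Let $G_n$ be a uniformly random rooted simple triangulation of the sphere with $n$ vertices. For every $\alpha>0$, the probability that $s(G_n)\leq\alpha n$ tends to $1$.
\end{corollary}

\begin{proof}
Addario-Berry and Albenque~\cite{AA17} proved that $G_n$, with distances multiplied by $(3/(4n))^{1/4}$, converges in distribution to the Brownian sphere for the Gromov--Hausdorff--Prokhorov topology. Almost surely, this space is homeomorphic to the sphere~\cite{LGP08}, and its measure has full support and no atoms~\cite{LG07}. By Skorokhod's representation theorem we may assume that the convergence is almost sure. Theorem~\ref{thm:limit} then gives $s(G_n)/n\to0$ almost surely, hence in probability.
\end{proof}

The same proof applies to uniform simple quadrangulations~\cite{AA17} and to uniform connected cubic planar graphs~\cite{AFL23}, which have the same limit.

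\subsection{Existence of frames}
We prove Theorem~\ref{thm:limit}. Fix $K\geq3$, let $F=F(T)$ for the planar model $T$ of order $K$, and let $\phi\geq K^2$ be the number of faces of $F$. We show that $G_n$ has a frame of order $K$ and load at most $2n/\phi$ for all large $n$. Theorem~\ref{thm:frame} then gives $s(G_n)\leq 2Cn/K$, which suffices because $K$ is arbitrary.

Let $F'$ be the triangulation obtained by adding in each face of $F$ a vertex, called a \emph{centre}, adjacent to all vertices of that face. Represent $F'$ on the sphere by pairwise disjoint closed discs $C_x$ for its vertices and pairwise disjoint arcs $C_e$ for its edges, so that $C_e$ meets $C_x$ exactly when $x$ is an end of $e$.

By the Oxtoby--Ulam theorem~\cite{OU41}, any two atomless probability measures with full support on the sphere are images of each other under a homeomorphism. So we may take this representation in $X$, with
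\[
\mu(C_z)>\frac1\phi-\frac1{\phi^2}\qquad\text{for each of the $\phi$ centres $z$.}
\]
Choose $\delta>0$ so that any two disjoint sets of the representation are at distance more than $8\delta$. Take $n$ so large that the Hausdorff distance between $G_n$ and $X$ is less than $\delta$.

For a set $C$ of the representation, let $S(C)$ be the set of vertices of $G_n$ at distance less than $\delta$ from $C$. Let $B(C)$ be the set of vertices at distance at most $3\delta$ from $S(C)$. Since $C$ is connected, any two vertices of $S(C)$ are linked by a sequence in $S(C)$ with steps of length at most $3\delta$. Shortest paths between consecutive terms stay in $B(C)$, and so does a shortest path from any vertex of $B(C)$ to $S(C)$. Hence $B(C)$ induces a connected subgraph. It lies within $4\delta$ of $C$. Therefore $B(C)$ and $B(C')$ meet exactly when $C$ and $C'$ do.

For each edge $e=xy$ of $F'$, choose a path in $B(C_e)$ that joins $B(C_x)$ to $B(C_y)$ and meets them only at its ends. These paths are disjoint, and they exhibit $F'$ as a minor of $G_n$ with branch sets $B(C_x)$. For each vertex $x$ of $F$, three of the paths correspond to edges of $F$ at $x$. Join their ends by a minimal tree in $B(C_x)$. As $F$ is cubic, these trees and paths form a subdivision of $F$. As $F$ is $3$-connected, this subdivision is a frame in any embedding of $G_n$.

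Fix an embedding. For a centre $z$, the connected set $B(C_z)$ avoids the frame, so it lies in the interior of one zone. Contracting the branch sets gives an embedding of $F'$, which is unique up to reflection. So distinct centres give distinct zones. By weak convergence, for large $n$ each $B(C_z)$ has at least $(1/\phi-1/\phi^2)n$ vertices. Each zone avoids $\phi-1$ of these sets, so its number of vertices is at most
\[
n-(\phi-1)\Big(\frac1\phi-\frac1{\phi^2}\Big)n\leq\frac{2n}\phi .
\]
This proves Theorem~\ref{thm:limit}.\qed

\begin{remark}
In Theorems~\ref{thm:frame}(i) and~\ref{thm:limit}, the outer face is chosen by the construction. The proof of Corollary~\ref{cor:random} gives no rate of convergence. By Theorem~\ref{thm:frame}, evenly loaded frames of order $n^{\beta}$ in random triangulations would give $s(G_n)=O(n^{1-\beta})$.
\end{remark}

\begin{thebibliography}{99}
\small

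\bibitem{AA17} L.~Addario-Berry and M.~Albenque. The scaling limit of random simple triangulations and random simple quadrangulations. \emph{Ann. Probab.}, 45:2767--2825, 2017.

\bibitem{AFL23} M.~Albenque, \'E.~Fusy, and T.~Leh\'ericy. Random cubic planar graphs converge to the Brownian sphere. \emph{Electron. J. Probab.}, 28, 2023.

\bibitem{BFM07} N.~Bonichon, S.~Felsner, and M.~Mosbah. Convex drawings of 3-connected plane graphs. \emph{Algorithmica}, 47:399--420, 2007.

\bibitem{BGL05} N.~Bonichon, C.~Gavoille, and A.~Labourel. Edge partition of toroidal graphs into forests in linear time. \emph{Electron. Notes Discrete Math.}, 22:421--425, 2005.

\bibitem{Bra08} F.~J. Brandenburg. Drawing planar graphs on $\frac89n^2$ area. \emph{Electron. Notes Discrete Math.}, 31:37--40, 2008.

\bibitem{CDF} L.~Castelli Aleardi, O.~Devillers, and \'E.~Fusy. Canonical ordering for graphs on the cylinder, with applications to periodic straight-line drawings on the flat cylinder and torus. arXiv:1206.1919.

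\bibitem{CN98} M.~Chrobak and S.~Nakano. Minimum-width grid drawings of plane graphs. \emph{Comput. Geom.}, 11:29--54, 1998.

\bibitem{DLPT98} O.~Devillers, G.~Liotta, F.~P. Preparata, and R.~Tamassia. Checking the convexity of polytopes and the planarity of subdivisions. \emph{Comput. Geom.}, 11:187--208, 1998.

\bibitem{Dha10} R.~Dhandapani. Greedy drawings of triangulations. \emph{Discrete Comput. Geom.}, 43:375--392, 2010.

\bibitem{DLT84} D.~Dolev, F.~T. Leighton, and H.~Trickey. Planar embedding of planar graphs. \emph{Adv. Comput. Res.}, 2:147--161, 1984.

\bibitem{Fel01} S.~Felsner. Convex drawings of planar graphs and the order dimension of 3-polytopes. \emph{Order}, 18:19--37, 2001.

\bibitem{Fel04} S.~Felsner. \emph{Geometric Graphs and Arrangements}. Vieweg, 2004.

\bibitem{FP08} F.~Frati and M.~Patrignani. A note on minimum-area straight-line drawings of planar graphs. In \emph{Graph Drawing 2007}, LNCS 4875, pages 339--344, 2008.

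\bibitem{FPP90} H.~de Fraysseix, J.~Pach, and R.~Pollack. How to draw a planar graph on a grid. \emph{Combinatorica}, 10:41--51, 1990.

\bibitem{Fus09} \'E.~Fusy. Transversal structures on triangulations: a combinatorial study and straight-line drawings. \emph{Discrete Math.}, 309:1870--1894, 2009.

\bibitem{GL14} D.~Gon\c{c}alves and B.~L\'ev\^eque. Toroidal maps: Schnyder woods, orthogonal surfaces and straight-line representations. \emph{Discrete Comput. Geom.}, 51:67--131, 2014.

\bibitem{Kan96} G.~Kant. Drawing planar graphs using the canonical ordering. \emph{Algorithmica}, 16:4--32, 1996.

\bibitem{LG07} J.-F. Le Gall. The topological structure of scaling limits of large planar maps. \emph{Invent. Math.}, 169:621--670, 2007.

\bibitem{LGP08} J.-F. Le Gall and F.~Paulin. Scaling limits of bipartite planar maps are homeomorphic to the 2-sphere. \emph{Geom. Funct. Anal.}, 18:893--918, 2008.

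\bibitem{MNN01} K.~Miura, S.~Nakano, and T.~Nishizeki. Grid drawings of 4-connected plane graphs. \emph{Discrete Comput. Geom.}, 26:73--87, 2001.

\bibitem{NR04} T.~Nishizeki and M.~S. Rahman. \emph{Planar Graph Drawing}. World Scientific, 2004.

\bibitem{OU41} J.~C. Oxtoby and S.~M. Ulam. Measure-preserving homeomorphisms and metrical transitivity. \emph{Ann. of Math.}, 42:874--920, 1941.

\bibitem{Sch90} W.~Schnyder. Embedding planar graphs on the grid. In \emph{Proc. 1st ACM-SIAM Symposium on Discrete Algorithms}, pages 138--148, 1990.

\end{thebibliography}

\end{document}
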